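\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\kk}{\kappa^\kappa}
\newcommand{\klk}{\kappa^{{<}\kappa}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}
\newcommand{\p}{\medskip\noindent}

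\title{Dominating $\kappa$-Reals without Cohen $\kappa$-Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khomskii, Koelbing, Laguzzi and Wohofsky asked whether every ${<}\kappa$-distributive, or at least every ${<}\kappa$-closed, forcing which adds a dominating $\kappa$-real must add a Cohen $\kappa$-real. We show that both statements are independent of ZFC, relative to a supercompact cardinal. They are true at every successor cardinal $\kappa=\klk$, and at every regular uncountable $\kappa$ in $L$. But it is consistent that there is a ${<}\kappa$-directed closed, cardinal-preserving counterexample. The method also gives the consistency of $\cov(\M_\kappa)<\bb_\kappa$ at a measurable cardinal, and of $\dd_\kappa<\non(\M_\kappa)$ at an inaccessible cardinal.
\end{abstract}

\section{Introduction}

On the ordinary Baire space one can add a dominating real without adding a Cohen real. Laver forcing does so, and its iteration gives $\cov(\M)<\bb$. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} asked whether anything similar is possible in $\kk$, for regular uncountable $\kappa$.

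\bigskip
The evidence so far suggested that it is not. Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW} proved that forcing with $\kappa$-Laver trees adds Cohen $\kappa$-reals. Their most general result \cite[Theorem 5.10]{KKLW} assumes $\klk=\kappa$. It gives the same conclusion for a ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real, under two further hypotheses: the conditions are limit-closed trees, and the dominating $\kappa$-real is computed from the generic branch by a continuous function of the ground model. They ask whether these two hypotheses can be removed, if only for ${<}\kappa$-closed forcings \cite[Question 5.1]{KKLW}.

\bigskip
We settle both parts of this question, and obtain two related consistency results.
\begin{itemize}
\item Relative to a supercompact cardinal, it is consistent that $\kappa$ is measurable, $2^\kappa=\kappa^+$, and some ${<}\kappa$-directed closed, cardinal-preserving forcing adds a dominating $\kappa$-real and no Cohen $\kappa$-real (Theorem \ref{main1}).
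\item From the same assumption, $\cov(\M_\kappa)<\bb_\kappa$ is consistent with $\kappa$ measurable, and $\dd_\kappa<\non(\M_\kappa)$ is consistent with $\kappa$ inaccessible. In both cases the gap can be arbitrarily large (Theorem \ref{main2}).
\item If $\kappa=\klk$ is a successor, or if $V=L$, then both hypotheses can be removed, for all ${<}\kappa$-distributive forcings (Theorem \ref{main3} and Corollary \ref{independent}).
\end{itemize}

Concerning the second item, Shelah \cite{Shelah} proved the consistency of $\cov(\M_\kappa)<\dd_\kappa$ for supercompact $\kappa$. A model of $\cov(\M_\kappa)<\bb_\kappa$, obtained by a short iteration, is attributed to him in \cite{KKLW} on the basis of a private communication. We know of no written account of it, and the later survey \cite{Vlugt} records \cite{Shelah} as the only known separation in this ``horizontal'' direction under $\klk=\kappa$. Our models are Radin extensions. The first is also an extension of a model of $2^\kappa=\kappa^+$ by a ${<}\kappa$-distributive forcing adding no Cohen $\kappa$-reals (Corollary \ref{fromCH}).

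\bigskip
Several ideas are borrowed. Our closed forcing descends from $\kappa$-Miller forcing with a normal ultrafilter, which adds no Cohen $\kappa$-reals \cite{BBFM}. The property of ultrafilters that it needs is analogous to nowhere density, as used by B{\l}aszczyk and Shelah \cite{BS}. Lemma \ref{slalom} is related to Woodin's proof that $\diamondsuit_\kappa$ can fail in a Radin extension, and Lemma \ref{club} is a variant of Ben-Neria's analysis of clubs in such extensions; for both, see \cite{BN}. Radin-type forcings were applied to other cardinal characteristics in \cite{BNGitik,BNGarti}. The successor case of Theorem \ref{main3} is a forcing counterpart of the theorem of Matet and Shelah \cite{MS} that $\cov(\M_\kappa)=\dd_\kappa$ for successor $\kappa=\klk$.

\bigskip
Section \ref{secforcing} defines the closed forcing from a special kind of elementary embedding. Section \ref{secradin} proves the necessary lemmas on Radin forcing. They are used in Section \ref{secembedding} to produce the embedding, and in Section \ref{secinvariants} to compute cardinal characteristics. The positive results are in Section \ref{secpositive}.

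\section{Preliminaries and definitions}

Throughout, $\kappa$ is regular and uncountable, and $\klk=\kappa$. In Sections \ref{secforcing}--\ref{secinvariants} it is inaccessible. We write $q\leq p$ when $q$ is the stronger condition. The theory $\mathrm{ZFC}^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle.

For $f,g\in\kk$ we write $f\leq^*g$ if $f(\eta)\leq g(\eta)$ for all sufficiently large $\eta$, and $f\neq^*g$ if $f(\eta)\neq g(\eta)$ for all sufficiently large $\eta$. In the second case $f$ and $g$ are \emph{eventually different}. A $\kappa$-real is \emph{dominating} over $V$ if it is $\leq^*$-above all of $\kk\cap V$. It is \emph{Cohen} over $V$ if it is generic over $V$ for $\klk$. One may equally use $2^{{<}\kappa}$, into which $\klk$ embeds densely. The numbers $\bb_\kappa$ and $\dd_\kappa$, the ideal $\M_\kappa$ of $\kappa$-meager sets, and its invariants are as in \cite{BBFM}.

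We use two standard observations without further comment.
\begin{itemize}
\item For each $f$, the set $\{g:g\neq^*f\}$ is $\kappa$-meager. A Cohen $\kappa$-real over $V$ is not eventually different from any $f\in V$.
\item If a club $C$ is almost contained in the set of closure points of $f$, then $\eta\mapsto\min(C\setminus(\eta+1))$ dominates $f$. Conversely, the closure points of a dominating $\kappa$-real over $V$ form a club almost contained in every club of $V$.
\end{itemize}

\begin{Def}
For inaccessible $\kappa$, a \emph{slalom on $\kappa$} is a function $\varphi$ with domain $\kappa$ such that $\varphi(\eta)\subseteq\kappa$ and $|\varphi(\eta)|\leq 2^{|\omega+\eta|}$ for all $\eta$.
\end{Def}

\section{A closed Laver-like forcing}\label{secforcing}

\begin{Def}
Let $j:K\to M$ be an elementary embedding with critical point $\kappa$ between transitive set models of $\mathrm{ZFC}^-$, where $H(\kappa^+)\subseteq K$ and $M^\kappa\subseteq M$.
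\begin{enumerate}
\item $j$ is \emph{fast} if there is a club $E^*\subseteq j(\kappa)$ in $M$ such that $E^*\subseteq j(E)$ for every club $E\subseteq\kappa$.
\item $j$ is \emph{thin} if, whenever $M\models$ ``$\varphi$ is a slalom on $j(\kappa)$'', there is $f\in\kk$ such that $j(f)(\eta)\notin\varphi(\eta)$ for all $\eta<j(\kappa)$.
\end{enumerate}
\end{Def}

Normal ultrapowers give thin embeddings and supercompactness gives fast ones. The difficulty, postponed to Section \ref{secembedding}, is to have both properties at once. For now we fix a fast and thin $j$, and a witness $E^*$ with $\min E^*>\kappa$.

A \emph{node} is a nonempty closed bounded subset of $\kappa$. We write $t\sqsubseteq s$ if $s$ end-extends $t$. A chain of fewer than $\kappa$ nodes has a supremum, namely the closure of its union. Every node is fixed by $j$.

\begin{Def}
The forcing $\IL_j$ consists of the pairs $q=(Q,\sigma)$ such that:
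\begin{enumerate}
\item $Q$ is a set of nodes which has a least element, the \emph{root} of $q$, and is closed under suprema of chains of size ${<}\kappa$;
\item $\sigma$ assigns to each $t\in Q$ an immediate successor $\sigma(t)$ of $t$ in $(j(Q),\sqsubseteq)$, with $\sigma(t)\setminus t\subseteq E^*$.
\end{enumerate}
We put $(Q',\sigma')\leq(Q,\sigma)$ if $Q'\subseteq Q$ and $\sigma(t)\sqsubseteq\sigma'(t)$ for all $t\in Q'$.
\end{Def}

For example, $Q$ may consist of all nodes containing $0$, with $\sigma(t)=t\cup\{\min E^*\}$. The value $\sigma(t)$ determines an ultrafilter on the successors of $t$. By prolonging $\sigma(t)$, a stronger condition can merge many steps into one. The tree of all initial segments of members of $Q$ need not be limit-closed, and this is how $\IL_j$ escapes the theorem of \cite{KKLW}.

Given $t\in Q$ and a club $E$, let $q[t,E]$ be the restriction of $q$ to
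$$\{s\in Q: t\sqsubseteq s\text{ and }s\setminus t\subseteq E\}.$$
Since $E^*\subseteq j(E)$, this is a condition below $q$ with root $t$. Put $q[t]=q[t,\kappa]$. By elementarity, each node of a condition has a proper extension in that condition. Applying this to $q[t,\kappa\setminus\alpha]$, we see that roots can be made arbitrarily high.

\begin{Lem}\label{closed}
Every directed subset of $\IL_j$ of size ${<}\kappa$ has a greatest lower bound, whose root is the supremum of the roots. Moreover, $\IL_j$ adds a dominating $\kappa$-real.
\end{Lem}

\begin{proof}
Let the conditions be $q_i=(Q_i,\sigma_i)$ and put $Q=\bigcap_iQ_i$. Then $j(Q)=\bigcap_ij(Q_i)$. The roots form a chain, in which the roots of the $q_{i'}\leq q_i$ are cofinal for each $i$. So their supremum lies in every $Q_i$, and it is the least element of $Q$.

For $t\in Q$, the values $\sigma_i(t)$ likewise form a chain, which belongs to $M$. Its supremum $\sigma(t)$ lies in every $j(Q_i)$, and $\sigma(t)\setminus t\subseteq E^*$ because $E^*$ is closed. Suppose that $s\in j(Q)$ and $t\sqsubset s\sqsubseteq\sigma(t)$. For each $i$, the node $s$ lies in $j(Q_i)$ and is comparable with the immediate successor $\sigma_i(t)$, so it extends $\sigma_i(t)$. Hence $s=\sigma(t)$. Thus $(Q,\sigma)$ is a condition, and it is clearly the greatest lower bound.

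The union of the roots in the generic filter is a club $\dot C$. If $q$ has root $t$, then $q[t,E]\Vdash\dot C\setminus t\subseteq E$. So $\dot C$ is almost contained in each ground model club.
\end{proof}

\begin{Lem}\label{fusion}
Let $\dot g$ be a name for a function from $\kappa$ to the ordinals. Every condition $q$ has an extension $q'=(Q',\sigma')$ such that $q'[t]$ decides $\dot g\till\max t$ for all $t\in Q'$.
\end{Lem}

\begin{proof}
Let $D$ be the set of conditions which decide $\dot g\till\max t$, where $t$ is their root. This set is dense: take the greatest lower bound of an $\omega$-sequence in which each condition decides $\dot g$ up to the maximum of the previous root.

We construct antichains of nodes $L_\xi$, for $\xi<\kappa$. To each $t\in L_\xi$ we attach a condition $q_t=(Q_t,\sigma_t)\in D$ with root $t$, so that $q_s\leq q_t$ whenever $t\sqsubseteq s$. Start with any extension of $q$ in $D$, and let $L_0$ consist of its root. For limit $\xi$, let $L_\xi$ consist of the suprema $s$ of increasing sequences $\langle t_\zeta:\zeta<\xi\rangle$ with $t_\zeta\in L_\zeta$. Let $q_s$ be the greatest lower bound of the $q_{t_\zeta}$. By Lemma \ref{closed} it has root $s$ and lies in $D$.

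\p For the successor step fix $t\in L_\xi$. Let $X_t$ be the set of those $s\neq t$ which are roots of extensions of $q_t$ lying in $D$. Extending $q_t[s_0,E]$ into $D$ shows the following:
\begin{quote}
for every $s_0\in Q_t\setminus\{t\}$ and every club $E$, there is $s\in X_t$ such that $s_0\sqsubseteq s$ and $s\setminus s_0\subseteq E$.
\end{quote}
By elementarity we may apply this in $M$ to $\sigma_t(t)$ and $E^*$. We get $s\in j(X_t)$ extending $\sigma_t(t)$, with $s\setminus t\subseteq E^*$. Let $\sigma'(t)$ be the shortest initial segment of $s$ in $j(X_t)$. It lies in $j(Q_t)$, properly extends $t$, and is comparable with $\sigma_t(t)$. Therefore $\sigma_t(t)\sqsubseteq\sigma'(t)$.

Let $A_t$ be the set of minimal elements of $X_t$, so that $\sigma'(t)\in j(A_t)$. For $s\in A_t$ choose $q_s\leq q_t$ in $D$ with root $s$. Put $L_{\xi+1}=\bigcup_{t\in L_\xi}A_t$.

\p The set $Q'=\bigcup_\xi L_\xi$ is closed under suprema of chains of size ${<}\kappa$, and $A_t$ is the set of immediate successors of $t$ in $Q'$. So $q'=(Q',\sigma')$ is a condition. If $t\sqsubseteq s$ in $Q'$, then $s\in Q_s\subseteq Q_t$ and $\sigma_t(s)\sqsubseteq\sigma_s(s)\sqsubseteq\sigma'(s)$. Hence $q'[t]\leq q_t$ for all $t\in Q'$, which proves the lemma.
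\end{proof}

\begin{Thm}\label{forcing}
If $j$ is fast and thin, then $\IL_j$ is ${<}\kappa$-directed closed, preserves $\kappa^+$, and adds a dominating $\kappa$-real. Every element of $\kk$ in the extension is eventually different from one in the ground model. In particular, $\IL_j$ adds no Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
Given $q$ and $\dot g$, take $q'$ from Lemma \ref{fusion}, and let $F(t)$ be the value of $\dot g\till\max t$ decided by $q'[t]$. Then $F(t)\subseteq F(s)$ for $t\sqsubseteq s$. The condition $q'$ forces the range of $\dot g$ into the union of the ranges of the $F(t)$, which has size at most $\kappa$. So $\kappa^+$ is preserved.

\p Now suppose that $\dot g$ names an element of $\kk$. For $t\in Q'$ put $x_t=j(F)(\sigma'(t))$. This function extends $F(t)$ and has domain $\max\sigma'(t)$. For $\eta<j(\kappa)$ let
$$\varphi(\eta)=\{x_t(\eta):t\in Q',\ \max t\leq\eta<\max\sigma'(t)\}.$$
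Since $M^\kappa\subseteq M$, we have $\varphi\in M$. The indices $t$ are subsets of $\eta+1$, so $\varphi$ is a slalom in $M$. By thinness choose $f$ with $j(f)(\eta)\notin\varphi(\eta)$ for all $\eta$. Let $t_0$ be the root of $q'$, and put
$$Q''=\{s\in Q':F(s)(\eta)\neq f(\eta)\text{ whenever }\max t_0\leq\eta<\max s\}.$$
This set contains $t_0$ and is closed under suprema of chains of size ${<}\kappa$. Let $t\in Q''$. Then $x_t$ differs from $j(f)$ throughout $[\max t_0,\max t)$ because $t\in Q''$, and throughout $[\max t,\max\sigma'(t))$ by the choice of $f$. So $\sigma'(t)\in j(Q'')$.

Thus $q''=(Q'',\sigma'\till Q'')$ is a condition below $q$. An extension of $q''$ with root $s$ is below $q'[s]$, and so forces $\dot g\till\max s=F(s)$. As roots can be made arbitrarily high, $q''\Vdash\dot g\neq^*f$.
\end{proof}

\section{Radin forcing}\label{secradin}

We recall the forcing of \cite{Radin}, in the form given in \cite[Section 5.1]{Gitik} and summarized in \cite[Section 1.1]{BN}.

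A \emph{measure sequence} on an inaccessible $\delta$ has the form $u=\langle\delta\rangle\cc\langle u(\tau):\tau<\ell(u)\rangle$. Unless $\ell(u)=0$, it is \emph{derived} from an elementary embedding $i:V\to N$ with critical point $\delta$, in the sense that
$$X\in u(\tau)\iff u\till\tau\in i(X)\qquad(X\subseteq V_\delta).$$
Here $u\till\tau$ retains $\delta$ and the first $\tau$ measures. We write $\kappa(u)=\delta$. We also require $\ell(u)\leq(2^\delta)^+$, a harmless restriction which ensures that $u\in V_{\kappa(v)}$ when $\kappa(u)<\kappa(v)$. As usual, we only consider members of the largest class $\MS$ of measure sequences whose measures all concentrate on $\MS$. Let $\F(u)$ be the filter $\bigcap_\tau u(\tau)$ on $\MS\cap V_{\kappa(u)}$, with $\F(u)=\{\varnothing\}$ if $\ell(u)=0$.

Fix a measure sequence $U$ on $\kappa$. A condition of $\IR_U$ is a finite sequence $\langle(u_0,A_0),\dots,(u_n,A_n)\rangle$ in which $u_n=U$, the $\kappa(u_i)$ increase, $A_i\in\F(u_i)$, and $\kappa(v)>\kappa(u_{i-1})$ for $v\in A_i$ and $i>0$. An extension may shrink the sets $A_i$, and may insert just before $(u_i,A_i)$ finitely many pairs $(v,B)$ with $v\in A_i$ and $B\subseteq A_i$. It is \emph{direct} if nothing is inserted.

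The \emph{stem} of a condition is obtained by deleting its last pair. For a stem $s$, let $\kappa(s)$ be the largest $\kappa(u)$ among its entries, or $0$ if $s$ is empty. For $A\in\F(U)$ we write $(s,A)$ for the condition with stem $s$ and last set $\{v\in A:\kappa(v)>\kappa(s)\}$. We omit $U$ itself from the conditions. Then $\IR_U\subseteq H(\kappa^+)$, and $\IR_U$ depends only on $\F(U)$.

Let $\dot R$ name the set of measure sequences occurring in stems of conditions in the generic filter. The condition $(s,A)$ forces that each $u\in\dot R$ with $\kappa(u)>\kappa(s)$ lies in $A$. For each $A\in\F(U)$, the generic filter contains a condition of the form $(s,A)$. A set is \emph{positive} if it belongs to some $U(\tau)$, and \emph{null} otherwise.

\begin{Fact}[see \cite{Gitik}]\label{facts}
\leavevmode
\begin{enumerate}
\item Each $U(\tau)$ is $\kappa$-complete and normal: if $A_x\in U(\tau)$ for all $x\in V_\kappa$, then the diagonal intersection $\{v:\forall x\in V_{\kappa(v)}\,(v\in A_x)\}$ is in $U(\tau)$. For $\tau>0$,
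$$A\in\F(U\till\tau)\iff\{v:A\cap V_{\kappa(v)}\in\F(v)\}\in U(\tau).$$
\item Conditions with the same stem are compatible, so $\IR_U$ is $\kappa^+$-c.c. It preserves cardinals, and the value of $2^\eta$ for each cardinal $\eta\leq\kappa$.
\item (Prikry property.) For every sentence of the forcing language, every condition has a direct extension deciding it.
\item (Mitchell.) If $\cf(\ell(U))>\kappa$, then $\kappa$ remains inaccessible. If $U$ has a \emph{repeat point}, that is, some $0<\rho<\ell(U)$ with $\F(U\till\rho)=\F(U)$, then $\kappa$ remains measurable.
\item If $\kappa$ is supercompact, then for all large $\chi$ a $\chi$-supercompactness embedding derives a measure sequence of length $(2^\kappa)^+$. Its initial segments are measure sequences too.
\end{enumerate}
\end{Fact}

A sequence of length $(2^\kappa)^+$ always has a repeat point, because the sets $\F(U\till\tau)\subseteq V_{\kappa+1}$ decrease with $\tau$. For the rest of this section we assume $\cf(\ell(U))>\kappa$.

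\begin{Lem}\label{slalom}
Let $\dot\varphi$ be an $\IR_U$-name for a slalom on $\kappa$. There is $h\in\kk$ with the following property. For each $f\in\kk$ there is $A\in\F(U)$ such that, for all stems $s$,
$$(s,A)\Vdash\forall\eta\geq\kappa(s)\ \bigl(f(\eta)\geq h(\eta)\rightarrow f(\eta)\notin\dot\varphi(\eta)\bigr).$$
In particular, if $f\in V$ and $h\leq^*f$, then it is forced that $f(\eta)\notin\dot\varphi(\eta)$ for all large $\eta$.
\end{Lem}

\begin{proof}
By Fact \ref{facts}(2), there are names $\dot g_{\eta,\iota}$ for ordinals below $\kappa$, where $\iota<2^{|\omega+\eta|}$, whose values are forced to cover $\dot\varphi(\eta)$. Fix $\eta$. There are fewer than $\kappa$ pairs $(t,\iota)$ in which $t$ is a stem with $\kappa(t)\leq\eta$. For each pair, at most one $\beta$ is forced to equal $\dot g_{\eta,\iota}$ by a condition with stem $t$. Let $h(\eta)<\kappa$ exceed all these $\beta$.

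Given $f$, use $\kappa$-completeness to choose $B_\eta\in\F(U)$ such that, for each of these pairs, if some condition with stem $t$ forces $\dot g_{\eta,\iota}\neq f(\eta)$, then $(t,B_\eta)$ does. Let $A$ be the diagonal intersection of the $B_\eta$.

\p Suppose that $q\leq(s,A)$ forces $\dot g_{\eta,\iota}=f(\eta)$, where $\eta\geq\kappa(s)$ and $f(\eta)\geq h(\eta)$. After shrinking one of its sets, we can write $q=t\cc r$, where $\kappa(t)\leq\eta$, and $\kappa(v)>\eta$ for every $v$ which is an entry of $r$ or belongs to a set of $r$. All these $v$, apart from $U$, lie in $A$ and hence in $B_\eta$.

Some direct extension $(t',B)$ of $(t,B_\eta)$ decides ``$\dot g_{\eta,\iota}=f(\eta)$''. By the choice of $h$ the decision is negative. So $(t',B_\eta)\Vdash\dot g_{\eta,\iota}\neq f(\eta)$. But $t'\cc r$ extends both $q$ and $(t',B_\eta)$, a contradiction.
\end{proof}

We turn to clubs. A set $I$ of stems is \emph{dense for $u$} if every condition of $\IR_u$ has an extension with stem in $I$.

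\begin{Lem}\label{dense}
Suppose that $I$ is dense for $U$, and closed under shrinking the sets in a stem. Then $I$ is dense for $U\till\tau$ for all sufficiently large $\tau<\ell(U)$.
\end{Lem}

\begin{proof}
For $\tau>0$, call a stem $s$ \emph{$\tau$-safe} if there is $B\in\F(U\till\tau)$ such that no extension of $(s,B)$ in $\IR_{U\till\tau}$ has its stem in $I$. In that case the stem of each extension of $(s,B)$ is $\tau$-safe as well.

Whether $t$ is the stem of an extension of $(s,B)$ does not depend on $\tau$. So $\tau'$-safe implies $\tau$-safe when $\tau<\tau'$. As there are only $\kappa$ stems, the set of $\tau$-safe stems is constant from some $\tau_0<\ell(U)$ on. Call its members \emph{safe}. We must show that there are none.

\p If $t$ is safe, then
$$B_t=\{v:t\cc(v,b)\text{ is safe for some }b\}\in\F(U).$$
Indeed, given $\tau$, choose $\tau'>\max(\tau,\tau_0)$ and a set $B$ witnessing that $t$ is $\tau'$-safe. By Fact \ref{facts}(1), for $U(\tau)$-almost all $v$ some extension of $(t,B)$ has a stem of the form $t\cc(v,b)$. Let $A$ be the diagonal intersection of the $B_t$.

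Suppose that $s$ is safe. Some extension of $(s,A)$ in $\IR_U$ has a stem
$$s'\cc\langle(v_1,a_1),\dots,(v_n,a_n)\rangle\in I,$$
where $s'$ is the part up to $\kappa(s)$, and each $v_i\in A$. The stem $s'$ is safe, and safety is preserved when sets are shrunk. So, by the definition of $A$, we can successively choose $b_i\subseteq a_i$ such that $s'\cc\langle(v_1,b_1),\dots,(v_i,b_i)\rangle$ is safe. For $i=n$ we obtain a safe stem in $I$, which is absurd.
\end{proof}

For $J\subseteq V_\kappa$, say that $u$ \emph{captures} $J$ if $\ell(u)>0$ and, for every $\alpha<\kappa(u)$, the set $\{t:(\alpha,t)\in J\}$ is dense for $u$. Only $J\cap V_{\kappa(u)}$ matters here. Hence the set $Z_J$ of all $u\in V_\kappa$ capturing $J$ satisfies
$$Z_J\in U(\tau)\iff U\till\tau\text{ captures }J.$$
For positive $Y$, let $\dot E_Y$ name the closure in $\kappa$ of $\{\kappa(u):u\in\dot R\cap Y\}$. By density this is a club. We write $\dot E_Y\preceq\dot E$ if there is $A\in\F(U)$ such that, for all stems $s$,
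$$(s,A)\Vdash\dot E_Y\setminus(\kappa(s)+1)\subseteq\dot E.$$
This implies that $\dot E_Y$ is forced to be almost contained in $\dot E$.

\begin{Lem}\label{club}
Let $\dot E$ be a name for a club in $\kappa$. There is $J\subseteq V_\kappa$, captured by $U\till\tau$ for all large $\tau$, such that $\dot E_Y\preceq\dot E$ whenever $Y$ is positive and $Y\setminus Z_J$ is null.
\end{Lem}

\begin{proof}
Put $(\alpha,t)\in J$ if some condition with stem $t$ forces $\dot E\cap[\alpha,\kappa(t)]\neq\varnothing$. Lemma \ref{dense} applies to each of the $\kappa$ sections of $J$. So $U\till\tau$ captures $J$ for all large $\tau$. By diagonal intersection, choose $A\in\F(U)$ such that $(t,A)\Vdash\dot E\cap[\alpha,\kappa(t)]\neq\varnothing$ whenever $(\alpha,t)\in J$. Given $Y$, shrink $A$ so that $A\cap Y\subseteq Z_J$.

Let $r\leq(s,A)$ have an entry $u\in Y$ with $\kappa(u)>\kappa(s)$. Then $u$ captures $J$. Write $r=r_0\cc r_1$, where $r_0$ ends with $u$. For any $\alpha<\kappa(u)$, extend $r_0$ in $\IR_u$ to a condition $r_0'$ whose stem $t$ satisfies $(\alpha,t)\in J$. Then $r_0'\cc r_1$ extends both $r$ and $(t,A)$, so it forces $\dot E\cap[\alpha,\kappa(u))\neq\varnothing$. The same applies below each extension of $r$, so $r$ forces that $\kappa(u)$ is a limit point of $\dot E$. Since $\dot E$ is closed, $A$ witnesses $\dot E_Y\preceq\dot E$.
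\end{proof}

\begin{Cor}\label{family}
Suppose that $\lambda=2^\kappa$ is regular and $2^{{<}\lambda}=\lambda$. Let $U$ have length $\lambda^+$ and be derived from $i:V\to N$, where $N^\lambda\subseteq N$. For every family of fewer than $\lambda$ names for clubs, there is a positive $Y$ such that $\dot E_Y\preceq\dot E$ for all $\dot E$ in the family.
\end{Cor}

\begin{proof}
Let $\mathcal J$ consist of the sets $J$ which Lemma \ref{club} provides for the members of the family. For $\delta<\kappa$, let $e_\delta$ be a map from $\mathcal P(\delta)$ to $[V_{\delta+1}]^{<2^\delta}$, chosen onto if possible. Since $\lambda^{<\lambda}=\lambda$ and $N^\lambda\subseteq N$, the map $i(e)_\kappa$ is onto $[V_{\kappa+1}]^{<\lambda}$. Choose $x\subseteq\kappa$ with $i(e)_\kappa(x)=\mathcal J$, and put
$$Y=\{u:u\text{ captures every member of }e_{\kappa(u)}(x\cap\kappa(u))\}.$$
Then $Y\in U(\tau)$ if and only if $U\till\tau$ captures every member of $\mathcal J$. This holds for all large $\tau$, so $Y$ is positive. It also follows that $Y\setminus Z_J$ is null for each $J\in\mathcal J$.
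\end{proof}

\section{Fast and thin embeddings}\label{secembedding}

We start from a model $V_0$ in which $\kappa$ is supercompact, its supercompactness is indestructible by ${<}\kappa$-directed closed forcing, and GCH holds at and above $\kappa$. Such a model can be obtained from any supercompact cardinal \cite{Laver}.

The first step is to make $2^\kappa$ large while keeping $\dd_\kappa$ small. Let $\IS_I$ be the product of $\kappa$-Silver forcing with supports of size $\kappa$. Its conditions are the partial functions $p$ from $I\times\kappa$ to $2$ such that all sections $\{\alpha:(i,\alpha)\in\mathrm{dom}(p)\}$ are nonstationary, and at most $\kappa$ of them are nonempty. It is ${<}\kappa$-directed closed, and it is $\kappa^{++}$-c.c.\ by the $\Delta$-system lemma. The next lemma is the usual fusion argument (compare \cite{Kanamori}).

\begin{Lem}\label{silver}
If $p\in\IS_I$ and $\dot g$ names a function from $\kappa$ to the ordinals, then there are $q\leq p$ and sets $x_\xi$ of size ${<}\kappa$ such that $q\Vdash\forall\xi\,(\dot g(\xi)\in x_\xi)$.
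\end{Lem}

\begin{proof}
We build decreasing conditions $p_\xi$, increasing sets $I_\xi\subseteq I$ of size ${<}\kappa$, and strictly increasing ordinals $\delta_\xi$, all continuous at limits. Begin with $p_0=p$ and $I_0=\varnothing$. Let $C_{\xi,i}$ be a club disjoint from the $i$-th section of $p_\xi$.

There are fewer than $\kappa$ functions $w:I_\xi\times(\delta_\xi+1)\to2$ compatible with $p_\xi$. Treating them in turn, extend $p_\xi$ outside this rectangle to $p_{\xi+1}$, so that each $p_{\xi+1}\cup w$ decides $\dot g(\xi)$. Choose $I_{\xi+1}$ by bookkeeping, so that every index used by some $p_\zeta$ is eventually included. Choose $\delta_{\xi+1}$ in $C_{\zeta,i}$ for all $\zeta\leq\xi+1$ and $i\in I_{\xi+1}$.

Then $(i,\delta_\xi)\notin\mathrm{dom}(p_\xi)$ whenever $i\in I_\xi$, also for limit $\xi$, and this point is never added later. So $q=\bigcup_\xi p_\xi$ is a condition, and it is as required.
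\end{proof}

Consequently, for regular $\lambda>\kappa^+$, forcing with $\IS_\lambda$ over $V_0$ preserves cardinals and the supercompactness of $\kappa$. Each new element of $\kk$ is bounded everywhere by one in $V_0$. Counting names gives $2^\kappa=2^{<\lambda}=\lambda$. So the extension has a sequence $U$ as in Corollary \ref{family}.

The next lemma gives an embedding which behaves like a normal ultrapower on $\kk$, but under which the subsets of $\kappa$ are covered by a small set.

\begin{Lem}\label{prepare}
In some forcing extension $V^*$ of $V_0$, there is an elementary embedding $j:K\to M$ with critical point $\kappa$ between transitive set models of $\mathrm{ZFC}^-$, with $H(\kappa^+)\subseteq K$ and $M^\kappa\subseteq M$, and there is $U\in K$, such that the following hold for $\kappa^*=j(\kappa)$.
\begin{enumerate}
\item In $K$, $U$ is a measure sequence on $\kappa$ satisfying Fact \ref{facts}(1)--(3) and the conclusions of Lemma \ref{slalom} and Corollary \ref{family}, and $\IR_U$ keeps $\kappa$ inaccessible.
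\item In $M$ there is a measure sequence $\bar U$ on $\kappa$ such that $\F(\bar U)=\F(U)$, and $\bar U\in j(A)$ for all $A\in\F(U)$.
\item For each $h:\kappa^*\to\kappa^*$ in $M$, there is $f\in\kk$ such that $j(f)\geq h$ on $[\kappa,\kappa^*)$.
\item There is $P\in M$ such that $j''H(\kappa^+)\subseteq P$ and $M\models|P|<2^{\kappa^*}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In $V_0$, let $\lambda=\kappa^{+3}$, and let $\dot U$ be an $\IS_\lambda$-name for a sequence as in Corollary \ref{family}. Take a regular $\theta$ so large that $H(\theta)$ of the extension verifies (1) for $\dot U$. (Being a measure sequence is witnessed by extenders.) Choose $N\prec H(\theta)$ of size $\kappa^{++}$, closed under $\kappa^+$-sequences, with $\kappa^{++}\cup\{\dot U,\IS_\lambda\}\subseteq N$. Then $\gamma=N\cap\lambda$ is an ordinal and $N\cap\IS_\lambda=\IS_\gamma$. Let $\pi:\bar N\to N$ invert the transitive collapse. It is the identity on $\IS_\gamma$.

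Let $G_0$ be $\IS_\gamma$-generic, and put
$$V=V_0[G_0],\qquad K=\bar N[G_0],\qquad U=\pi^{-1}(\dot U)^{G_0},\qquad\IQ=(\IS_{\lambda\setminus\gamma})^{V_0}.$$
Nice $\IS_\gamma$-names for subsets of $\kappa$ have size at most $\kappa^+$, so they lie in $\bar N$. Hence $H(\kappa^+)^V\subseteq K$. In $V$, the forcing $\IQ$ is ${<}\kappa$-closed. Since $\IS_\gamma\times\IQ\cong\IS_\lambda$, it forces the following statements.
\begin{enumerate}
\item[(a)] Every element of $\kk$ is bounded everywhere by one in $V$.
\item[(b)] There is an elementary embedding $K\to H(\theta)$ which is the identity on $H(\kappa^+)^V$.
\item[(c)] $|H(\kappa^+)^V|<2^\kappa$.
\end{enumerate}
For (b), lift $\pi$. The lift sends $U$ to the value of $\dot U$. So (1) holds, and $U$ has a repeat point $\rho$ in $K$.

\p The measure $\mu=U(\rho)$ is a normal $\kappa$-complete ultrafilter in $V$. Let $j_\mu:V\to M_\mu$ be its ultrapower, and put $\kappa^*=j_\mu(\kappa)$ and $\bar U=[\mathrm{id}]_\mu$. By Fact \ref{facts}(1), $\kappa(\bar U)=\kappa$ and $\F(\bar U)=\F(U\till\rho)=\F(U)$. Also $\bar U\in j_\mu(A)$ for all $A\in\F(U)$.

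The forcing $j_\mu(\IQ)$ is ${<}\kappa^*$-closed in $M_\mu$, and $M_\mu^\kappa\subseteq M_\mu$. So it is ${<}\kappa^+$-closed in $V$. Let $H$ be generic for it over $V$, and put
$$V^*=V[H],\qquad M=H(j_\mu(\theta))^{M_\mu[H]},\qquad P=j_\mu(H(\kappa^+)^V).$$
No $\kappa$-sequences have been added to $V$. So in $V^*$ we have $H(\kappa^+)\subseteq K$ and $M^\kappa\subseteq M$.

Statement (b), transferred to $M_\mu$, gives an elementary $k:j_\mu(K)\to M$ which is the identity on $P$. Let $j=k\circ(j_\mu\till K)$. It agrees with $j_\mu$ on $H(\kappa^+)$. This gives (2), and together with (c) it gives (4).

For (3), statement (a) lets us assume $h\in M_\mu$, say $h=[v\mapsto h_v]_\mu$ with $h_v\in\kk$. Put $f(\eta)=\sup\{h_v(\eta):\kappa(v)\leq\eta\}<\kappa$. Then $f\geq h_v$ on $[\kappa(v),\kappa)$ for every $v$, and {\L}o\'s's theorem applies.
\end{proof}

We now lift $j$ through Radin forcing. The construction combines the repeat point argument behind Fact \ref{facts}(4) with a Boolean ultrapower (compare \cite{HS}).

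\begin{Lem}\label{lift}
In the situation of Lemma \ref{prepare}, let $G\subseteq\IR_U$ be generic over $V^*$. Then $\kappa$ is inaccessible in $W=V^*[G]$, and $W$ contains a fast and thin embedding.
\end{Lem}

\begin{proof}
Write $\IR=\IR_U$, $\IR^*=j(\IR)$ and $\F^*=j(\F(U))$. The forcing $\IR$ is $\kappa^+$-c.c.\ in $V^*$, so its nice names for subsets of $\kappa$ lie in $H(\kappa^+)\subseteq K$. Hence $H(\kappa^+)^W\subseteq K[G]$, and $\kappa$ is inaccessible in $W$.

For $p=(s,A)\in\IR$, let $\hat p$ be the stem $s\cc(\bar U,A)$ of $\IR^*$. By Lemma \ref{prepare}(2), $\IR=\IR_{\bar U}\in M$ and $(\hat p,j(A))\leq j(p)$. The direct extensions of $(\hat p,B)$ have the form $(\hat p',B')$, where $p'$ is a direct extension of $p$. The set
$$\G=\{(\hat p,B):p\in G,\ B\in\F^*\}$$
is directed. Write $\G\Vdash\psi$ if some member of $\G$ forces $\psi$ over $M$. By the Prikry property in $M$, densely many $p$ admit a $B$ such that $(\hat p,B)$ decides $\psi$. So $\G$ decides every sentence.

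Let $M^*$ consist of the $\IR^*$-names in $M$, modulo the relation $\G\Vdash\dot a=\dot b$, with membership given by $\G\Vdash\dot a\in\dot b$. Induction on formulas, using the maximum principle, gives
$$M^*\models\psi([\dot a_1],\dots,[\dot a_n])\iff\G\Vdash\psi(\dot a_1,\dots,\dot a_n).$$
For each $p\in G$, some member of $\G$ extends $j(p)$. Therefore
$$j^*:K[G]\to M^*,\qquad j^*(\dot x^G)=[j(\dot x)]$$
is well defined and elementary.

\p\textbf{Claim 1.} The members of $[\check\kappa]$ in $M^*$ are exactly the $[\check\alpha]$ with $\alpha<\kappa$.

\p Suppose that $(\hat p_0,B_0)\in\G$ forces $\dot a<\check\kappa$. In $M$, the filter $\F^*$ is $\kappa^*$-complete and $|\IR|<\kappa^*$. So there is $B\subseteq B_0$ in $\F^*$ such that, for all $p\in\IR$ and $\alpha<\kappa$, if some $(\hat p,B')$ decides ``$\dot a=\check\alpha$'', then $(\hat p,B)$ does.

Given $p_1\leq p_0$, some extension $\hat p_2\cc r$ of $(\hat p_1,B)$ forces $\dot a=\check\alpha$ for some $\alpha$. By the Prikry property, $p_2$ has a direct extension $p_3$ such that $(\hat p_3,B)$ decides this statement. The decision is positive, since $\hat p_3\cc r$ extends both conditions. By density, some such $p_3$ lies in $G$. This proves Claim 1.

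\p\textbf{Claim 2.} Every $\kappa$-sequence in $W$ of elements of $M^*$ is represented in $M^*$.

\p Let the sequence be $\langle[\dot a_\alpha]:\alpha<\kappa\rangle$. In $V^*$ there are maximal antichains $\mathcal A_\alpha\subseteq\IR$, and names $\dot b_{\alpha,p}\in M$ for $p\in\mathcal A_\alpha$, such that $\dot a_\alpha=\dot b_{\alpha,p}$ when $p\in\mathcal A_\alpha\cap G$. This array has size $\kappa$, so it lies in $M$. Fix $B\in\F^*$. For each $\alpha$, the conditions $(\hat p,B)$ with $p\in\mathcal A_\alpha$ are pairwise incompatible. Mixing in $M$ gives a name $\dot a$ for a function on $\check\kappa$ such that $(\hat p,B)\Vdash\dot a(\check\alpha)=\dot b_{\alpha,p}$. By Claim 1, $[\dot a]$ represents the sequence. This proves Claim 2.

\p By the claims, an infinite $\in$-descending sequence in $M^*$ would be represented in $M^*$, contradicting Foundation there. So we may identify $M^*$ with a transitive set. It is closed under $\kappa$-sequences. Also $j^*(\alpha)=\alpha$ for $\alpha<\kappa$, and $j^*(\kappa)=[\check\kappa^*]>[\check\kappa]=\kappa$.

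\p\textbf{Claim 3.} $j^*$ is fast.

\p In $M$, apply Corollary \ref{family} to the $\IR^*$-names for clubs which belong to $P$. This is possible by Lemma \ref{prepare}(4). We obtain a name $\dot E_Y$, and we put $E^*=[\dot E_Y]\setminus(\kappa+1)$.

Each club $E\subseteq\kappa$ of $W$ has a nice name $\dot E\in H(\kappa^+)^{V^*}$ which all conditions force to be a club. Then $j(\dot E)\in P$, so $\dot E_Y\preceq j(\dot E)$. Every stem $\hat p$ has $\kappa(\hat p)=\kappa$. Hence $\G\Vdash\dot E_Y\setminus(\kappa+1)\subseteq j(\dot E)$, that is, $E^*\subseteq j^*(E)$. This proves Claim 3.

\p\textbf{Claim 4.} $j^*$ is thin.

\p Let $\varphi=[\dot\varphi]$ be a slalom on $j^*(\kappa)$ in $M^*$. We may assume that all conditions force $\dot\varphi$ to be a slalom. Lemma \ref{slalom}, applied in $M$, gives $h:\kappa^*\to\kappa^*$. The function $\eta\mapsto\varphi(\eta)\cap\kappa$, for $\eta<\kappa$, is a slalom in $K[G]$. Lemma \ref{slalom}, applied in $K$ to a name for it, gives $h_0\in\kk\cap K$.

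By Lemma \ref{prepare}(3), there is $f_1\in K$ such that $f_1\geq h_0$, and $j(f_1)\geq h$ on $[\kappa,\kappa^*)$. Using again that $\kappa(\hat p)=\kappa$, we get
$$\G\Vdash\forall\eta\in[\kappa,\kappa^*)\ \bigl(j(f_1)(\eta)\notin\dot\varphi(\eta)\bigr).$$
So $j^*(f_1)(\eta)\notin\varphi(\eta)$ for all $\eta\in[\kappa,j^*(\kappa))$. By the choice of $h_0$, also $f_1(\eta)\notin\varphi(\eta)$ for all large $\eta<\kappa$. In $W$, change $f_1$ on a bounded set to obtain $f$ with $f(\eta)\notin\varphi(\eta)$ for all $\eta<\kappa$. Then $j^*(f)$ extends $f$, and agrees with $j^*(f_1)$ from $\kappa$ on. So $f$ is as required.
\end{proof}

\begin{Thm}[Main Theorem 1]\label{main1}
If ZFC is consistent with a supercompact cardinal, then it is consistent that $\kappa$ is measurable, $2^\kappa=\kappa^+$, and there is a ${<}\kappa$-directed closed, cardinal-preserving forcing which adds a dominating $\kappa$-real and no Cohen $\kappa$-real.
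\end{Thm}

\begin{proof}
Take $W$ and $j^*:K[G]\to M^*$ from Lemma \ref{lift}. Collapse $|M^*|+2^\kappa$ to $\kappa^+$ with conditions of size at most $\kappa$. This adds no $\kappa$-sequences, so $j^*$ remains fast and thin. It witnesses that $\kappa$ is measurable. Now $2^\kappa=\kappa^+$ and $|\IL_{j^*}|\leq\kappa^+$, so cardinals above $\kappa^+$ are preserved by $\IL_{j^*}$. The rest is Theorem \ref{forcing}.
\end{proof}

\section{The higher Cicho\'n diagram}\label{secinvariants}

The lemmas of Section \ref{secradin} control different things. The eventually different functions come from the ground model, whereas $\bb_\kappa$ and $\dd_\kappa$ are governed by the measure sequence. This allows us to separate the corresponding invariants.

\begin{Thm}[Main Theorem 2]\label{main2}
Let $V_0$ be as in Section \ref{secembedding}, and let $\lambda>\kappa^+$ be regular. Each of the following holds in some cardinal-preserving forcing extension of $V_0$.
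\begin{enumerate}
\item $\kappa$ is measurable and $\add(\M_\kappa)=\cov(\M_\kappa)=\kappa^+<\bb_\kappa=2^\kappa=\lambda$.
\item $\kappa$ is inaccessible and $\dd_\kappa=\kappa^+<\non(\M_\kappa)=\cof(\M_\kappa)=2^\kappa=\lambda$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $V$ be the extension of $V_0$ by $\IS_\lambda$, let $U$ be as in Corollary \ref{family}, and let $W$ be the extension of $V$ by $\IR_U$. By Fact \ref{facts}, in $W$ the cardinal $\kappa$ is measurable and $2^\kappa=\lambda$.

By Lemmas \ref{slalom} and \ref{silver}, each $g\in\kk\cap W$ is eventually different from some $f\in\kk\cap V_0$. There are $\kappa^+$ such $f$, so $\cov(\M_\kappa)=\kappa^+$.

By the chain condition, any family of fewer than $\lambda$ clubs in $W$ is named by a family of fewer than $\lambda$ names which lies in $V$. By Corollary \ref{family}, one club is almost contained in all of them. So $\bb_\kappa=\lambda$.

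\p (2) Let $V$ be the extension of $V_0$ by the ${<}\kappa$-support iteration of $\kappa$-Hechler forcing of length $\lambda$. This is ${<}\kappa$-directed closed and $\kappa^+$-c.c., and it forces $\bb_\kappa=2^\kappa=\lambda$ (see \cite{CS,BBFM}). Take a measure sequence $U$ of length $\kappa^+$, and let $W$ be the extension of $V$ by $\IR_U$. There $\kappa$ is inaccessible and $2^\kappa=\lambda$.

For $\kappa\leq\tau<\kappa^+$, fix a well-ordering $w_\tau$ of $\kappa$ of type $\tau$, and put
$$Y_\tau=\{u:\ell(u)\text{ is the order type of }w_\tau\till\kappa(u)\}.$$
Then $Y_\tau\in U(\tau')$ if and only if $\tau'=\tau$. Given a name $\dot E$ for a club, take $J$ from Lemma \ref{club}. For large $\tau$ we have $Z_J\in U(\tau)$, so $Y_\tau\setminus Z_J$ is null and $\dot E_{Y_\tau}\preceq\dot E$. Hence $\dd_\kappa=\kappa^+$ in $W$.

Finally, let $X\subseteq\kk$ have size less than $\lambda$ in $W$. It is named by a family of fewer than $\lambda$ names in $V$. Lemma \ref{slalom} attaches a function $h$ to each of these names, and some $f\in V$ dominates all these $h$. Then $X\subseteq\{g:g\neq^*f\}$. So $\non(\M_\kappa)=\lambda$.
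\end{proof}

The authors of \cite{KKLW} also ask whether $\cov(\M_\kappa)<\bb_\kappa$ can be reached from a model of GCH by an iteration adding no Cohen $\kappa$-reals. We obtain such a forcing, though not as an iteration, and with GCH failing below $\kappa$.

\begin{Cor}\label{fromCH}
Relative to a supercompact cardinal, it is consistent that $\kappa$ is inaccessible, $2^\kappa=\kappa^+$, and some ${<}\kappa$-distributive, cardinal-preserving forcing adds no Cohen $\kappa$-real and forces $\cov(\M_\kappa)<\bb_\kappa$.
\end{Cor}

\begin{proof}
Let $V_0\subseteq V\subseteq W$ be as in the proof of (1). Let $a\subseteq\kappa$ code $V_\kappa^W$, and put $V_1=V_0[a]$. By the intermediate model theorem, $W$ is a generic extension of $V_1$. It has the same cardinals. It contains no Cohen $\kappa$-real over $V_1$, since $V_0\subseteq V_1$.

By Lemma \ref{silver} and the chain condition of $\IR_U$, every set of at most $\kappa$ ordinals in $W$ is covered by a set of size $\kappa$ in $V_0$. As $V_1$ and $W$ have the same $\klk$, they therefore have the same ${<}\kappa$-sequences of ordinals. So the forcing leading from $V_1$ to $W$ is as required, below a suitable condition.

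\p It remains to see that $2^\kappa=\kappa^+$ in $V_1$. Each $y\subseteq\kappa$ in $V_1$ lies in $L_\chi[b,a]$ for some regular $\chi>\kappa$ and some $b\subseteq\chi$ in $V_0$. Choose $F:\chi^{<\omega}\to\chi$ such that each $F$-closed set is $X\cap\chi$ for some $X\prec(L_\chi[b,a],\in,b,a)$ containing $y$. By the chain condition, $V$ has a function covering the values of $F$ by sets of size $\kappa$.

So in $V$ we can build an increasing $\omega$-sequence of sets from $V_0$ of size $\kappa$, starting with $\kappa+1$, each containing the values of $F$ on the previous one. This sequence belongs to $V_0$. Its union is therefore an $F$-closed set $X\cap\chi\in V_0$. Collapsing $X$ gives $y\in L_{\bar\chi}[\bar b,a]$, where $\bar\chi<\kappa^+$, $\bar b\subseteq\bar\chi$ and $\bar b\in V_0$. There are only $\kappa^+$ such pairs $(\bar\chi,\bar b)$.
\end{proof}

\section{When a Cohen $\kappa$-real must be added}\label{secpositive}

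In this section no assumption is made on the form of the conditions, or on how the dominating $\kappa$-real is obtained.

For inaccessible $\kappa$, we use the principle $\diamondsuit^*(S)$ in the following form. There are nonempty families $\mathcal A_\delta$ of size at most $|\delta|$, for $\delta\in S$, such that each $X\subseteq V_\kappa$ has a club $E$ with $X\cap V_\delta\in\mathcal A_\delta$ for all $\delta\in E\cap S$.

\begin{Thm}[Main Theorem 3]\label{main3}
Assume $\klk=\kappa$. Let $W$ be an extension of $V$ by ${<}\kappa$-distributive forcing which contains a dominating $\kappa$-real over $V$. Then $W$ contains a Cohen $\kappa$-real over $V$ in each of the following cases.
\begin{enumerate}
\item $\kappa$ is a successor cardinal.
\item $\kappa$ is inaccessible, and $\diamondsuit^*(S)$ holds in $V$ for some $S$ which is stationary in $W$.
\end{enumerate}
\end{Thm}

\begin{proof}
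(1) Let $\kappa=\mu^+$. In $V$, enumerate $(2^{{<}\kappa})^\mu$ as $\langle u^\xi:\xi<\kappa\rangle$, and fix surjections $e_\beta:\mu\to\beta+1$ for $\beta<\kappa$. Let $d\in W$ be dominating.

In $W$ we construct $\mu$ candidates at once, through approximations $v^\alpha\in(2^{{<}\kappa})^\mu$. Start with empty sequences, and take coordinatewise unions at limits. By distributivity, $v^\alpha=u^{\xi_\alpha}$ for some $\xi_\alpha$. For $i<\mu$, put $\zeta_i=e_{d(\xi_\alpha)}(i)$ and
$$v_i^{\alpha+1}=\begin{cases}u_i^{\zeta_i}\cc\langle0\rangle&\text{if }v_i^\alpha\subseteq u_i^{\zeta_i},\\ v_i^\alpha\cc\langle0\rangle&\text{otherwise.}\end{cases}$$
Let $c_i=\bigcup_{\alpha<\kappa}v_i^\alpha$.

Suppose that each $c_i$ misses some dense open set $D_i\in V$. By distributivity, $\langle D_i:i<\mu\rangle\in V$. In $V$ choose $f\in\kk$ such that $u_i^\xi\subseteq u_i^{f(\xi)}\in D_i$ for all $\xi$ and $i$. The $\xi_\alpha$ are distinct, so $f(\xi_\alpha)\leq d(\xi_\alpha)$ for some $\alpha$. At that stage $\zeta_i=f(\xi_\alpha)$ for some $i$. Then $v_i^{\alpha+1}\in D_i$, a contradiction. So some $c_i$ is Cohen.

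\p (2) In $W$, let $C$ be a club almost contained in every club of $V$. Choose cardinals $\delta_\iota\in S\cap C$, for $\iota<\kappa$, such that $|C\cap\delta_\iota|=\delta_\iota$ and $\delta_\iota>\delta_\iota^-:=\sup_{\iota'<\iota}\delta_{\iota'}$. Fix surjections $\gamma\mapsto X_\gamma$ from $C\cap[\delta_\iota^-,\delta_\iota)$ onto $\mathcal A_{\delta_\iota}$.

Define $c\in2^\kappa$ by recursion along $C$. Let $\gamma<\gamma'$ be consecutive points of $C$. If $c\till\gamma$ has an extension in $X_\gamma\cap2^{<\gamma'}$, let $c\till\gamma'$ extend one. Otherwise continue arbitrarily.

Let $D\in V$ be dense in $2^{{<}\kappa}$. Choose a club $E\in V$ witnessing $\diamondsuit^*(S)$ for $D$, such that $D\cap2^{<\beta}$ is dense in $2^{<\beta}$ for all $\beta\in E$. For large $\iota$ we have $C\setminus\delta_\iota^-\subseteq E$. So $X_\gamma=D\cap V_{\delta_\iota}$ for some $\gamma\in C\cap[\delta_\iota^-,\delta_\iota)$. Since $c\till\gamma\in V$ and $\gamma'\in E$, the construction meets $D$ at this step.
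\end{proof}

\begin{Cor}\label{independent}
If $V=L$, then for every regular uncountable $\kappa$, every ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real adds a Cohen $\kappa$-real. Hence, if a supercompact cardinal is consistent, both parts of \cite[Question 5.1]{KKLW} are independent of ZFC.
\end{Cor}

\begin{proof}
In $L$, $\kappa$ is either a successor with $\klk=\kappa$, or inaccessible. In the second case $\diamondsuit^*(S)$ holds for $S=\{\delta<\kappa:\cf(\delta)=\omega\}$ \cite{JK}, and ${<}\kappa$-distributive forcing keeps this set stationary. So Theorem \ref{main3} applies. The other direction is Theorem \ref{main1}.
\end{proof}

By Theorem \ref{main3}, a counterexample with $\klk=\kappa$ requires $\kappa$ to be at least weakly inaccessible. We have not determined how much more is needed, and GCH fails below $\kappa$ in all our models.

\begin{Question}
What is the exact consistency strength of the conclusions of Theorems \ref{main1} and \ref{main2}? Is the conclusion of Theorem \ref{main1} compatible with GCH? Can $\cov(\M_\kappa)<\bb_\kappa$ be obtained by iterating forcings of the form $\IL_j$?
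\end{Question}

\end{document}
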